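\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Img}{\mathop{\mathrm{Im}}}
\begin{document}

\title{When the Bethe ansatz without backward scattering is valid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A necessary and sufficient condition is obtained for the validity of the Bethe
ansatz without backward scattering for an impurity in a $\delta$-function gas.
The host may consist of bosons or fermions, with any number of components and
either sign of the coupling. The transmission matrix may be any rational unitary
solution of the Yang-Baxter equation. The condition is that the transmission
matrices of a particle and of the bound states of the host have no pole in the
upper half-plane. When it holds, a local self-adjoint Hamiltonian is constructed
from the transmission matrix, and the Bethe functions on a ring are proved to
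give an orthonormal basis of its eigenstates. When it fails, the ansatz yields
probabilities larger than one. Exactly one of the two integrable Kondo couplings
of Li and Bares is valid, and its Hamiltonian is given explicitly.
\end{abstract}
\maketitle

Impurities have had a place in the theory of integrable models ever since the
Kondo problem was solved for free electrons with linear dispersion \cite{AW}.
For correlated hosts with quadratic dispersion \cite{host}, a non-magnetic
impurity \cite{LiMa} and a Kondo impurity \cite{LiBares} on a ring were treated
with wave functions that contain no backward wave. Li \cite{Li} defended this
ansatz by a one-particle example, at the price of giving up continuity at the
impurity. The Hamiltonian behind it was left unclear, and it was noted in
\cite{BG} that derivatives of $\delta$-functions arise. Purely transmitting
impurities are well understood on lattices \cite{lattice}, for linear dispersion
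\cite{AW,RY}, and in the classical nonlinear Schr\"odinger equation \cite{CZ}.
The constructions of \cite{reflect} for the quantum gas involve reflection.
Completeness on a ring was proved in \cite{Dorlas} for repulsive bosons without
impurity. In this letter we decide, for every rational unitary transmission
matrix and every particle number, whether the ansatz describes a quantum system.
When it does, we construct the system and prove that the ansatz gives all of its
states.

Let us begin with the example of \cite{Li}, one particle on a circle of length
$L$ with flux $\vartheta$. The condition used there,
\begin{equation}
\psi'(0^+)-\psi'(0^-)=v\,[\psi(0^+)+\psi(0^-)],
\label{jump}
\end{equation}
gives for a forward wave $e^{ikx}$
\begin{equation}
T(k)=\frac{k-iv}{k+iv},\qquad e^{ikL}\,T(k)=e^{i\vartheta}.
\label{Tv}
\end{equation}
Two different real roots are not orthogonal, since
\[
\int_0^L e^{i(k-k')x}dx=-\frac{2v}{(k'+iv)(k-iv)} .
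\]
For $v>0$ orthogonality is restored by adding one component
$s=\sqrt{2v}/(k-iv)$ to the state. It is the amplitude for the particle to be
captured by the impurity, and the discontinuity measures it:
$\psi(0^+)-\psi(0^-)=-i\sqrt{2v}\,s$. For $v<0$ this component would have
negative norm. Indeed, for large $L$ there is then a root
$k\simeq i|v|(1+2e^{-|v|L-i\vartheta})$, whose energy is in general complex. Thus
the ansatz is not always valid, and when it is, the impurity has internal states.
Point interactions of this kind are known as interactions with internal
structure, or interior-boundary conditions \cite{IBC}. The problem is to find the
right ones when many interacting particles can be captured.

Now take $N$ bosons or fermions with spin space $\mathbb C^n$ and host Hamiltonian
$\sum_jp_j^2+2c\sum_{i<j}\delta(x_i-x_j)$, where $p_j=-i\partial_j$ and $c\ne0$ is
real. Let $\sigma_{ij}$ be the exchange of two spins, taken with a minus sign for
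fermions. A wave function is multiplied by $\sigma_{ij}$ when $x_i$ and $x_j$ are
interchanged. The \emph{contact conditions} say that at $x_i=x_j$ the function $f$
is continuous and $(\partial_i-\partial_j)f$ jumps by $2cf$. We write
$K=\sum p_j$ and $E=\sum p_j^2$, and use the same letters for their values on
plane waves.

The impurity sits at $x=0$ and carries a finite-dimensional Hilbert space $W$.
The walls $x_i=x_j$ and $x_j=0$, taken modulo $L$ on the ring, cut $\mathbb R^N$
into sectors. The amplitude of a wave $e^{ik\cdot x}$ is multiplied by
$R_{ij}(k_i-k_j)$ when $x_i$ overtakes $x_j$, and by $T^{(j)}(k_j)$ when $x_j$
passes the impurity from left to right. Here
\begin{equation}
R_{ij}(z)=\frac{z-ic\,\sigma_{ij}}{z+ic},
\label{R}
\end{equation}
and $T(k)$ is \emph{any} rational matrix on $\mathbb C^n\otimes W$ which is unitary
for real $k$ and obeys
\begin{equation}
R_{12}(k_1-k_2)\,T^{(1)}(k_1)\,T^{(2)}(k_2)
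=T^{(2)}(k_2)\,T^{(1)}(k_1)\,R_{12}(k_1-k_2).
\label{RTT}
\end{equation}
By (\ref{RTT}) and the Yang-Baxter equation for $R$, the product of these matrices
along a path depends only on its end sectors. So the wave $e^{ik\cdot x}$ in a
reference sector has a unique matrix-valued continuation $\phi_k(x)$. On the
infinite line we take $x_1<\dots<x_m<0$ as reference sector, and call
\begin{equation}
\Phi_{k,\xi}(x)=\sum_{w\in S_m}\sigma(w)^{-1}\phi_k(wx)\,\xi,
\qquad \xi\in(\mathbb C^n)^{\otimes m}\otimes W,
\label{wave}
\end{equation}
an $m$-particle \emph{Bethe wave}. It obeys the contact conditions. It is
meromorphic in $k$, with poles only at those of the $T(k_j)$ and at
$k_i-k_j=-ic$, $i<j$.

On the ring, $f$ is multiplied by $e^{i\vartheta}$ under $x_j\to x_j+L$, and the
reference sector is ${\cal C}_0=\{0<x_1<\dots<x_N<L\}$. We call $f\neq0$ a
\emph{Bethe function} with momenta $k$ if it obeys the contact conditions and
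\begin{equation}
q(p)f=q(k)f\ \ \mbox{in each sector},\qquad
\tau(p_j)f_+=(\tau T^{(j)})(p_j)f_- .
\label{BF}
\end{equation}
Here $q$ runs over all symmetric polynomials, $f_\pm$ are the analytic expressions
of $f$ on the two sides of $x_j=0$, and $\tau$ is a polynomial which clears the
poles of $T$ and has no other zeros. For distinct $k_j$ this is the ansatz of
\cite{LiMa,LiBares,Li}, a sum of plane waves over the permutations of $k$ with no
change of sign. If momenta coincide, the amplitudes may be polynomials in $x$. We
call $f$ \emph{regular} if $k_i-k_j\ne0,\pm ic$ and no $k_j$ is a pole of
$T^{\pm1}$. Regular Bethe functions correspond to the solutions of the secular
equations
\begin{equation}
Z_j(k)\,\xi=\xi,\qquad j=1,\dots,N,
\label{Z}
\end{equation}
where $Z_j$ is $e^{i(k_jL-\vartheta)}$ times the ordered product of $T^{(j)}(k_j)$
and the $N-1$ matrices $R_{jl}(k_j-k_l)$ met in one turn around the ring.

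For $c<0$ the host has bound states \cite{McGuire}, with
\begin{equation}
k_j=\kappa+i|c|\Big(j-\frac{m+1}{2}\Big),\qquad \sigma_{ij}\xi=\xi .
\label{string}
\end{equation}
Since $R_{j,j+1}(ic)\xi=0$, only the term $w=1$ of (\ref{wave}) survives for
$x_1<\dots<x_m$. Let $Q$ be the projector on all $\sigma_{ij}=1$, and define on its
range
\[
T_m(\kappa)=T^{(1)}(k_1)\cdots T^{(m)}(k_m),\qquad T_1=T .
\]
The fusion identity
$T^{(1)}(k_1)\cdots T^{(m)}(k_m)Q=QT^{(m)}(k_m)\cdots T^{(1)}(k_1)$ \cite{KRS}
shows that $T_m$ preserves this range. Together with $T(\bar k)^\dagger=T(k)^{-1}$
it shows that $T_m$ is unitary for real $\kappa$. When $r$ particles have passed
the impurity, the amplitude of the bound-state wave is
\begin{equation}
T_r\big(\kappa+i|c|(m-r)/2\big)\,\xi ,
\label{partial}
\end{equation}
with $T_r$ acting on the last $r$ spins and $T_0=1$. We call $T$ \emph{causal} for
$N$ particles if $T$ has no pole in the upper half-plane and, in the case $c<0$,
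neither has any of $T_2,\dots,T_N$.

The Hamiltonians we need are of the following type. The impurity with $l$ captured
particles has a finite-dimensional Hilbert space $W_l$, possibly zero, and
$W_0=W$. A state is $\Psi=(\psi_0,\dots,\psi_N)$. Here $\psi_l$ is a wave function
of $N-l$ particles in $(0,L)$ with values in
$(\mathbb C^n)^{\otimes(N-l)}\otimes W_l$, and
$\|\Psi\|^2=\sum_l\int|\psi_l|^2/(N-l)!$. Let $u_l$ and $y_l$ be the values of
$\psi_{l-1}$ with its last coordinate at $0^-$ and $0^+$. The value at $0^-$ means
$e^{-i\vartheta}$ times that at $L$. Let $\cal Q$ be the set of states with
components in the Sobolev space $H^1$ such that
\begin{equation}
y_l=D_lu_l+C_l\psi_l,\qquad l=1,\dots,N,
\label{IBC}
\end{equation}
and define on it the energy
\begin{equation}
{\cal E}(\Psi)=\sum_{l=0}^N\frac1{(N-l)!}\int\Big[\sum_j|p_j\psi_l|^2
+2c\sum_{i<j}\delta(x_i-x_j)|\psi_l|^2
+\big\la(u_l,\psi_l),M_l(u_l,\psi_l)\big\ra\Big].
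\label{form}
\end{equation}
The matrix $D_l$ is unitary on $\mathbb C^n\otimes W_{l-1}$, $C_l$ maps $W_l$ to
$\mathbb C^n\otimes W_{l-1}$, and $M_l$ is Hermitian on
$(\mathbb C^n\otimes W_{l-1})\oplus W_l$, with $M_0=0$. None of them acts on the
other particles, so the impurity is strictly local.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $T$ be causal for $N$ particles. There are data
$W_l,C_l,D_l,M_l$, computed from $T$ and the host alone, such that for every $L$
and $\vartheta$:}

(a) \emph{the form (\ref{form}) defines a self-adjoint operator $H$, bounded below
and with discrete spectrum;}

(b) \emph{every regular Bethe function is the component $\psi_0$ of a unique
eigenvector of $H$, with energy $\sum k_j^2$;}

(c) \emph{$H$ has an orthonormal basis of eigenvectors whose components $\psi_0$
are Bethe functions;}

(d) \emph{for $c>0$ the momenta of each basis vector are real and distinct, so
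that (\ref{Z}) gives all the states.}

\medskip\noindent
\textbf{Theorem 2.} \emph{Let $T$ not be causal for $N$ particles. Then there is a
packet of Bethe waves of $m\le N$ particles on the line which is far from the
impurity and has norm one as $t\to-\infty$, and whose $L^2$ norm exceeds one at
$t=0$. Hence the Bethe waves are not the scattering states of any self-adjoint
Hamiltonian, whatever internal states the impurity is given.}
\medskip

We first construct the data on the line. Suppose that $s_l$ is a linear map from
$l$-particle Bethe waves to $W_l$, given by finitely many derivatives at the
origin in the various sectors, with $s_0=1$. For a wave $\Phi$ of more particles,
$\Phi^{(l)}$ denotes the result of applying $s_l$ to its last $l$ coordinates. In
these coordinates $\Phi$ is a sum of $l$-particle waves near the origin, and
$\Phi^{(l)}$ obeys the contact conditions in the others. For an $l$-particle wave
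put $s=\Phi^{(l)}$. Let $u,y$ be the values of $\Phi^{(l-1)}$ at $0^-,0^+$, and
$\dot u,\dot y$ those of $p\,\Phi^{(l-1)}$. We write $s=s_l(k)\xi$ and $u=u(k)\xi$
for $\Phi_{k,\xi}$. From now on a prime refers to a second function. The boundary
terms at the impurity in Green's formulas $(g',pg)=(pg',g)+F_1$ and
$(g',p^2g)=(pg',pg)+F_2$ are
\[
F_1=i\la y',y\ra-i\la u',u\ra,\qquad F_2=i\la y',\dot y\ra-i\la u',\dot u\ra .
\]
We denote by $F_2^*$ the adjoint of the sesquilinear form $F_2$.

\medskip\noindent
\textbf{Lemma.} \emph{Let $T$ be causal for $N$ particles. For $1\le l\le N$ there
are $W_l$, $s_l$, matrices $A_l,B_l,C_l$, a unitary $D_l$ and a Hermitian $M_l$
such that every $l$-particle Bethe wave obeys}
\begin{gather}
y=D_lu+C_ls,\qquad Ks=A_ls+B_lu,\label{sys}\\
A_l-A_l^\dagger=-iC_l^\dagger C_l,\qquad B_l=-iC_l^\dagger D_l,\label{loss}\\
\la s',Es\ra+F_2=\big\la(u',s'),M_l(u,s)\big\ra .\label{M}
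\end{gather}
\emph{In (\ref{M}), $u'$ and $s'$ are arbitrary and $y'=D_lu'+C_ls'$. The system
$(A_l,B_l,C_l)$ is minimal, and the eigenvalues of $A_l$ lie in the open lower
half-plane. The values of $s_l$ span $W_l$, and $s_l(k)\to0$ when one of the real
momenta tends to infinity.}
\medskip

Minimal means that the ranges of the $A^rB$ span the space and that the kernels of
the $CA^r$ meet in zero. We use two standard facts \cite{AG}. A rational matrix
$\Theta$ which is unitary on the real axis has a minimal realization
$\Theta(K)=D+C(K-A)^{-1}B$, with $D$ unitary and the eigenvalues of $A$ equal to
the poles of $\Theta$. If these lie in the lower half-plane, then (\ref{loss})
holds for a positive definite scalar product.

Assume the Lemma for $l<m$. For two $l$-particle waves with real momenta,
eqs.~(\ref{sys})--(\ref{M}) imply
\begin{equation}
(K-K')\la s',s\ra+F_1=0,\qquad (E-E')\la s',s\ra+F_2-F_2^*=0 .
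\label{bal}
\end{equation}
Take two $m$-particle waves with generic real momenta and form
\[
Y=\sum_{l<m}\frac1{(m-l)!}\int\la\Phi'^{(l)},\Phi^{(l)}\ra .
\]
Each sector is a simplicial cone, and the integrand is a sum of exponentials. The
frequency $\lambda$ along an edge is a sum of some $k_j$ minus a sum of some
$k'_j$, so it is not zero. We define the integrals by
$\int_0^\infty e^{i\lambda x}dx=i/\lambda$. Integration by parts then has no term
at infinity. In $(K-K')Y$, split the total momentum into that of the captured
particles and that of the free ones. By (\ref{bal}), the captured part at level
$l$ cancels the boundary term of level $l-1$. Only the boundary term of level
$m-1$ is left. The same holds for $E$, since the walls $x_i=x_j$ contribute
nothing by the contact conditions. Thus $(K-K')Y=F_1$ and $(E-E')Y=F_2-F_2^*$, and
so
\begin{equation}
(E-E')F_1=(K-K')(F_2-F_2^*) .
\label{cross}
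\end{equation}
By continuity this holds for all real momenta. It follows that
\begin{equation}
\la y',y\ra=\la u',u\ra\quad\mbox{whenever }K=K' .
\label{iso}
\end{equation}
For $m\ge2$ this is because $E\ne E'$ on a dense subset of $K=K'$. For $m=1$ it is
the unitarity of $T$.

Sorting the terms of (\ref{wave}) by the momentum of the particle at $0^-$ gives
\begin{equation}
u(k)=\sum_{j=1}^m\pm\,s_{m-1}(k_1,\dots,\widehat{k_j},\dots,k_m)\,
R_{1j}(k_1-k_j)\cdots R_{j-1,j}(k_{j-1}-k_j).
\label{u}
\end{equation}
Here $s_{m-1}$ acts on all spins but the $j$th, and the sign is $+$ for $j=1$. As
$k_1\to\infty$ only the first term survives, and its values span
$\mathbb C^n\otimes W_{m-1}$. Hence no nonzero polynomial covector $\zeta(K)$
annihilates $u(k)$ identically, since its leading coefficient would vanish. So
there are finitely many waves whose vectors $u$ form a basis for all but finitely
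many $K$, when $K$ is varied by shifting all momenta equally. Let $\Theta(K)$ send
these vectors $u$ to the corresponding $y$. It is rational. By (\ref{iso}) it is
unitary for real $K$, and $y=\Theta(K)u$ for \emph{every} wave.

Take a minimal realization $(A_m,B_m,C_m,D_m)$ of $\Theta$ on a space $W_m$, and
put
\begin{equation}
s_m(k)=(K-A_m)^{-1}B_m\,u(k).
\label{s}
\end{equation}
Then (\ref{sys}) holds, and $s_m\to0$ when one $k_j\to\infty$. By (\ref{sys}), each
$C_mA_m^rs$ is a linear combination of the $K^iu$ and $K^iy$. By minimality so is
$s$. Therefore $s_m$ is given by finitely many derivatives at the origin, and
\emph{it has no poles other than those of the wave itself}. Moreover the pairs
$(u,s)$ span the whole space. Indeed, if $\zeta u+\eta s=0$ for all waves, then
$k_1\to\infty$ gives $\zeta=0$, and $\eta(K-A_m)^{-1}B_m=0$ gives $\eta=0$.

The main point is to show that $A_m$ has no eigenvalue in the upper half-plane. For
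$m=1$ we have $\Theta=T$. Let $m\ge2$, and suppose that $\eta A_m=K_0\eta$ with
$\eta\ne0$ and $\Img K_0>0$. We use nested contours, as in \cite{HO}, and integrate
over circles $|k_j|=r_j$ with $r_1\gg\dots\gg r_m\gg1$. After (\ref{u}) is inserted
in (\ref{s}), a term with $j>1$ is holomorphic in the disc $|k_j|\le r_j$ and drops
out. Hence
\begin{equation}
G(x):=\oint\eta\,s_m(k)\,e^{-ik\cdot x}\prod_j\frac{dk_j}{2\pi i}
=\eta\,e^{-iA_mx_1}B_m\,e^{-iA_{m-1}(x_2-x_1)}B_{m-1}\cdots
e^{-iA_1(x_m-x_{m-1})}B_1 .
\label{G}
\end{equation}
By minimality $G\ne0$. It is a sum of polynomials times $e^{-i\nu\cdot x}$, where
$\sum\nu_j=K_0$ and $\nu_{r+1}+\dots+\nu_m$ is an eigenvalue of $A_{m-r}$. Thus
\begin{equation}
\Img(\nu_1+\dots+\nu_r)>\frac rm\Img K_0,\qquad 0<r<m .
\label{Cass}
\end{equation}

For a polynomial $g(k)$ let $\ell(g)=(g(i\partial)G)(0)$. The ideal
$I=\{g:\ell(gh)=0\mbox{ for all }h\}$ is the annihilator of $G$. It has finite
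codimension, and its zeros are the exponents $\nu$. Fix $j$, put $z=k_j-k_{j+1}$
and $\sigma=\sigma_{j,j+1}$, and let a tilde denote the interchange of $k_j$ and
$k_{j+1}$. The operators
\[
t_jg=\tilde g-ic\,(g-\tilde g)/z
\]
represent $S_m$ and obey $t_jk_j-k_{j+1}t_j=-ic$. With the $k_j$ they generate the
degenerate affine Hecke algebra. We claim that
\begin{equation}
\ell(t_jg)=\ell(g)\,\sigma .
\label{equiv}
\end{equation}
From (\ref{wave}) we have $s_m(k)=s_m(\tilde k)\sigma R_{j,j+1}(z)$. If
$\sigma\xi=-\xi$, then $s_m\xi$ is antisymmetric in $k_j,k_{j+1}$, while $(t_j+1)g$
is symmetric. If $\sigma\xi=\xi$, then $(z+ic)s_m\xi$ is antisymmetric, while
$(t_j-1)g$ is $z+ic$ times a symmetric polynomial. In both cases the difference of
the two sides of (\ref{equiv}), applied to $\xi$, has an antisymmetric integrand.
It has no pole at $z=ic$, and therefore none at $z=-ic$. So we may shrink $r_j$ to
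$r_{j+1}$, and the integral vanishes. This proves (\ref{equiv}).

Since $h\,t_jg-t_j(\tilde hg)$ is a polynomial multiple of $g$, eq.~(\ref{equiv})
shows that $t_jI\subset I$. Thus $\mathbb C[k]/I$ is a finite-dimensional module
whose weights are the $\nu$. The inequalities (\ref{Cass}) are Casselman's
criterion for the discrete series, up to the automorphism $(k,t)\to(-k,-t)$. We
quote the classification in type $A$ \cite{DS}: \emph{an irreducible module all of
whose weights obey these strict inequalities is one-dimensional.} In a
one-dimensional module the $\nu_j-\nu_{j+1}$ all equal $ic$ or all equal $-ic$.
Applying this to the composition factors and using (\ref{Cass}), we find that $I$
has just one zero $\nu$, with $\nu_j-\nu_{j+1}=i|c|$.

Choose $g\in I$ with $g(\tilde\nu)\ne0$. Then $(zt_j+ic)g=(z+ic)\tilde g$ lies in
$I$, and $\tilde g$ is invertible modulo $I$. So $z+ic\in I$ for each $j$. For
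$c>0$ this is already a contradiction. For $c<0$ it shows, with $K-K_0\in I$, that
$G=\zeta e^{-i\nu\cdot x}$ for a constant covector $\zeta$. By (\ref{equiv}) with
$g=1$ we have $\zeta Q=\zeta$.

Take the bound-state wave (\ref{string}) with $\zeta\xi\ne0$. For it only the first
term of (\ref{u}) is present, at each level. Hence $\eta s_m(k)\xi$ is obtained from
the right side of (\ref{G}) by replacing the exponentials with resolvents, that is,
by a Laplace transform:
\[
\eta\,s_m(k)\,\xi=\zeta\xi\prod_{r=1}^m\Big[\sum_{j\ge r}(k_j-\nu_j)\Big]^{-1}.
\]
This has a pole at $\kappa=K_0/m$. But by causality all the amplitudes
(\ref{partial}) are holomorphic for $\Img\kappa>0$, and so is every derivative of
the wave at the origin. This contradiction shows that $\Theta$ has no pole in the
upper half-plane. Hence $W_m$ has a positive scalar product obeying (\ref{loss}).

The first relation (\ref{bal}) now holds at level $m$, and the second follows from
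it by (\ref{cross}). The second says that $\la s',Es\ra+F_2$ is a Hermitian form on
the span of the waves with real momenta. It vanishes when $u'=s'=0$. Being
Hermitian, it then depends on both waves only through the pairs $(u',s')$ and
$(u,s)$, which take all values. This defines $M_m$ and gives (\ref{M}). The
identities extend to complex momenta by analyticity, and the Lemma is proved.

Let us turn to the ring and prove Theorem 1. The set $\cal Q$ is closed in the
$H^1$ norm. The last two terms of (\ref{form}) contain only $L^2$ norms of the
components and of their traces on hyperplanes, so they are infinitesimally bounded
by the first. To see that $\cal Q$ is dense, take a combination of $l$-particle
waves with prescribed $s$. Multiply all its components by cut-offs
$\prod_j\theta(x_j/\epsilon)$ with $\theta(0)=1$, and by a test function of the
other $N-l$ coordinates, and symmetrize. The result obeys (\ref{IBC}). Its level
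$l$ is prescribed, its higher levels vanish, and its lower levels tend to zero with
$\epsilon$. So the form is densely defined, closed and bounded below, and Rellich's
theorem gives (a).

Call a wave function $f$ on the ring \emph{admissible} if near each point it is a
superposition of the waves $\phi_k\xi$, symmetrized over the particles that meet
there, and the superposition converges with all derivatives. Put
$Jf=(f^{(0)},\dots,f^{(N)})$. By (\ref{sys}), $Jf\in\cal Q$. For $\Psi'\in\cal Q$,
Green's formula, the contact conditions and (\ref{M}) give
${\cal E}(\Psi',Jf)=\la\Psi',JEf\ra$. Define also on $\cal Q$ the operator
\[
(P\Psi)_l=(K+A_l)\psi_l+B_lu_l,\qquad A_0=B_0=0,
\]
where $K$ acts on the $N-l$ free coordinates. It is symmetric by (\ref{IBC}) and
(\ref{loss}). We have shown that
\begin{equation}
HJf=JEf,\qquad PJf=JKf .
\label{inter}
\end{equation}
A regular Bethe function is admissible. This proves (b), apart from uniqueness.

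For completeness we solve the heat equation by images, adapting the integrals used
on the line in \cite{TW}. Let $\chi$ be a smooth function with compact support in
${\cal C}_0$, regarded also as the state $(\chi,0,\dots,0)$. Put
\begin{equation}
U_t(x)=\int_{\Img k=\omega}\phi_k(x)\,\hat\chi(k)\,e^{-t\sum k_j^2}
\frac{d^Nk}{(2\pi)^N},\qquad
f_t(x)=\sum_w\rho(w)^{-1}U_t(wx).
\label{heat}
\end{equation}
The sum runs over $S_N\ltimes(L\mathbb Z)^N$, and $\rho$ is given by the
$\sigma_{ij}$ and $e^{i\vartheta}$. The contour depends on the sector of $x$. Each
wall which separates this sector from ${\cal C}_0$ has a normal $\alpha=e_i-e_j$ or
$\pm e_j$ pointing away from ${\cal C}_0$, and we require $\alpha\cdot\omega>b$ for
all of them. Here $b$ is so large that $R^{\pm1}$ and $T^{\pm1}$ are bounded outside
the strip $|\Img z|\le b$. The allowed $\omega$ form a convex set, so $U_t$ does not
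depend on the choice.

This set contains all large multiples of $x-x'$ for $x'\in{\cal C}_0$. The same is
true when $x$ lies on some walls, and then one contour serves all the sectors
adjacent to $x$. Write $\hat\chi$ as an integral over $x'$. For $t$ below some
$t_0(\chi)$ we may take $\omega=(x-x')/2t$. The number of walls crossed is
$O(1+|x|)$, so in each closed sector
\[
|\partial^\beta U_t(x)|\le a_\beta\,t^{-N/2-|\beta|}
\exp\big[a|x|-d(x)^2/4t\big],
\]
where $d(x)$ is the distance to the support of $\chi$. Hence the sum (\ref{heat})
converges with all derivatives. Grouping its terms by cosets of the stabilizer of a
point, and using the common contour, we see that $f_t$ is admissible. Also
$\partial_tf_t=-Ef_t$. On the closure of ${\cal C}_0$ the term $w=1$ is the free heat
evolution of $\chi$, and the sum of the others tends to zero with all derivatives
as $t\to0$. So $Jf_t\to\chi$, and (\ref{inter}) gives
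\begin{equation}
Jf_t=e^{-tH}\chi,\qquad J\,q(p)f_t=e^{-tH}q(p)\chi,\qquad 0<t<t_0,
\label{semi}
\end{equation}
for every symmetric polynomial $q$. The second formula holds because replacing
$\chi$ by $q(p)\chi$ in (\ref{heat}) replaces $f_t$ by $q(p)f_t$.

The vectors (\ref{semi}) span a dense subspace. Indeed, let $\cal N$ be their
orthogonal complement. By analyticity it is orthogonal to $e^{-tH}\chi$ for all
$t>0$. So it is spanned by eigenvectors of $H$, and its elements have $\psi_0=0$. By
(\ref{inter}), (\ref{semi}) and the symmetry of $P$, the operator $P$ maps
${\cal N}\cap{\cal Q}$ into $\cal N$. Suppose ${\cal N}\ne0$. Let $l$ be the lowest
level that occurs in $\cal N$, and let $W'\subset W_l$ be the smallest subspace in
which all these $\psi_l$ take their values. On ${\cal N}\cap{\cal Q}$ we have
$u_l=y_l=0$. Then (\ref{IBC}) gives $C_lW'=0$, and the formula for $P$ gives
$A_lW'\subset W'$. Minimality forces $W'=0$, a contradiction. In particular an
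eigenvector with $\psi_0=0$ vanishes, which completes (b).

For real $q$, integration by parts in ${\cal C}_0$ and (\ref{semi}) give
\[
\la\chi',e^{-tH}q(p)\chi\ra=\la q(p)\chi',e^{-tH}\chi\ra .
\]
By analyticity this holds for all $t>0$. So it holds with $e^{-tH}$ replaced by the
projector $\Pi$ on any eigenspace. The vectors $\Pi\chi$ fill this eigenspace.
Therefore $\Pi\chi\mapsto\Pi q(p)\chi$ is a well-defined Hermitian operator on it,
and these operators represent the algebra of symmetric polynomials. Choose an
orthonormal basis of joint eigenvectors $\Psi$. The eigenvalues are $q(k)$ for a set
of momenta $k$ closed under complex conjugation.

From $\la\Psi,q(p)\chi\ra=q(k)\la\Psi,\chi\ra$ we get $q(p)\psi_0=q(k)\psi_0$ in each
sector. In particular $\prod_l(p_j-k_l)\psi_0=0$ for each $j$, so $\psi_0$ is an
exponential polynomial there. Variations of (\ref{form}) away from the impurity give
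the contact conditions. Pairing $P\Psi$ with the vectors (\ref{semi}) gives
$P\Psi=(\sum k_j)\Psi$. At level one this reads $(\pi-A_1)\psi_1=B_1u_1$, where
$\pi=\sum k_j-K$ acts on the boundary values of $\psi_0$ as the momentum of the
particle at the impurity. Eliminating $\psi_1$ from (\ref{IBC}) gives the second
equation (\ref{BF}) on the wall, with $\tau(k)=\det(k-A_1)$. Both its sides are
eigenfunctions of the total momentum with the same eigenvalue, so it holds
identically. This proves (c).

For (d), let $f$ and $f_\times$ be the expressions of such a $\psi_0$ on the sides
$x_i<x_j$ and $x_i>x_j$ of a wall. The functions $(1-\sigma_{ij})f$ and
$(p_i-p_j-ic)(1+\sigma_{ij})f$ solve the Helmholtz equation and vanish on the wall,
so they are odd. This gives
\[
(p_i-p_j+ic)f_\times=(p_i-p_j-ic\,\sigma_{ij})f .
\]
Let $a(x)e^{ik\cdot x}$ be a nonzero term of $\psi_0$ in ${\cal C}_0$, and let
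$\Img k_j$ be maximal, hence nonnegative. For $c>0$ the matrices $R$ and $T$ are
holomorphic contractions in the closed upper half-plane. Carrying $x_j$ around the
ring therefore gives
\begin{equation}
Z_j(k+p)\,a=a,\qquad \|Z_j(k)\|\le e^{-L\Img k_j}.
\label{Za}
\end{equation}
The part of $a$ of highest degree is fixed by $Z_j(k)$, so $\Img k_j=0$. Thus all
momenta are real, (\ref{Za}) holds for every $j$, and every ordering of $k$ occurs
in $\psi_0$.

Distinctness follows from a matrix version of the Pauli principle of \cite{Pauli}.
Order $k$ so that equal momenta are adjacent, and let $\Delta(x)$ be the product of
the $x_i-x_j$ over the pairs $i<j$ with $k_i=k_j$. Since $R_{ij}(0)=-\sigma_{ij}$,
the highest part of $a$ is antisymmetric in these pairs. The first equation
(\ref{BF}) implies $\deg a\le\deg\Delta$ \cite{Steinberg}. So the highest part is
$\Delta(x)\xi$, with $Z_j\xi=\xi\ne0$. Take the next degree in (\ref{Za}) and its
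scalar product with $\xi$. As $Z_j$ is unitary, we obtain
\[
\sum_l\Gamma_{jl}\,\partial_l\Delta=0,\qquad
\Gamma_{jl}=-i\Big\la\xi,Z_j^{-1}\frac{\partial Z_j}{\partial k_l}\xi\Big\ra .
\]
On the real axis $-iR^{-1}dR/dz\ge0$ by (\ref{R}), and $-iT^{-1}dT/dk\ge0$ by
(\ref{bal}) with $l=1$. Hence $\Gamma_{jl}\le0$ for $l\ne j$, and
$\sum_l\Gamma_{jl}\ge L|\xi|^2$. Such a matrix is invertible, so $\Delta$ is
constant. Theorem 1 is proved. For $c<0$ we do not claim that all the basis
functions are regular.

We now prove Theorem 2. Let $m$ be the least index for which $T_m$ has a pole
$\kappa_0$ in the upper half-plane. If $m\ge2$, then
$T_m(\kappa)=T_{m-1}(\kappa-i|c|/2)\,T^{(m)}(k_m)$ is regular for
$\Img\kappa\ge|c|/2$, so we can fix $\mu$ with $2\Img\kappa_0<\mu<|c|$. If $m=1$,
take any $\mu>2\Img\kappa_0$. Choose $\xi$ so that $T_m\xi$ has the pole, and a
smooth $\beta$ supported in $[-1,0]$ with $\hat\beta(\kappa_0)\ne0$. Superpose the
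waves (\ref{string}) over real $\kappa$ with weight
$\hat\beta(\kappa)e^{i\kappa d-iEt}/2\pi$, where $d>0$.

Put $X=\sum x_j$ and $\Omega=\exp(-\frac{|c|}2\sum_{i<j}|x_i-x_j|)$. Where $r$
particles have passed the impurity, the packet is $b_r(X,t)\Omega$. Here $b_r$ is a
free one-dimensional packet, whose spectral weight contains the bounded factor
(\ref{partial}). Normalize $b_0\Omega$ to one on $\mathbb R^m$. As $t\to-\infty$
each $b_r$ leaves every bounded interval. What remains is the part $\kappa>0$ of
$b_0$ on the far left and the part $\kappa<0$ of $b_m$ on the far right. Since $T_m$
is unitary, the norm tends to one.

At $t=0$ we have $b_0=\beta(X+d)$. If $X\le-d$ and some $x_j>0$, then
$\sum_{i<j}|x_i-x_j|\ge d$. So the sectors with $r=0$ already carry a probability
$1-O(e^{-\mu d})$. Those with $r=m$ carry at least a positive constant times
$\int_{d+1}^\infty|\beta_+(X)|^2dX$, where $\hat\beta_+=\hat\beta\,T_m\xi$. If the
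total were at most one for all $d$, this tail would be $O(e^{-\mu d})$. Then
$\hat\beta\,T_m\xi$ would be holomorphic for $0<\Img\kappa<\mu/2$, which is false.
Theorem 2 is proved.

Let us finally apply the criterion to the impurities of \cite{LiMa,LiBares,Li}. For
a non-magnetic impurity $T$ is given by (\ref{Tv}) with a real number $v$. In a
repulsive host the ansatz is valid exactly when $v\ge0$. In an attractive host, for
$v>0$, the highest possible pole of $T_m$ is at $\kappa=i[\,|c|(m-1)/2-v]$. The poles
in the upper half-plane are cancelled by zeros precisely when $2v/|c|$ is an
integer. So the ansatz is valid exactly when
\begin{equation}
2v/|c|\in\{0,1,\dots,m_*-1\}\cup(m_*-1,\infty),
\end{equation}
where $m_*=N$ for bosons and $m_*=\min(N,n)$ for fermions. For two or more
attractive electrons it fails in the whole range $0<v<|c|/2$, although nothing is
wrong there in the one-particle example.

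For electrons with spin $\mathbf s$ and a Kondo impurity of spin $S\ge1/2$, $v$ in
(\ref{jump}) and (\ref{Tv}) is a matrix. In our normalization the two integrable
sectors of \cite{LiBares} are
\[
v=V-c\,\mathbf s\cdot\mathbf S,\qquad V=\frac{cS}2\ \mbox{ or }\ V=-\frac{c(S+1)}2,
\qquad
T(k)=\frac{k+ic(\frac12+2\,\mathbf s\cdot\mathbf S)}{k\pm ic(S+\frac12)} .
\]
The pole of $T$ lies in the lower half-plane in the first sector if $c>0$, and in
the second if $c<0$. It is then at $-i\gamma$, with $\gamma=|c|(S+\frac12)$. The
poles of $T_2$ can only be at $-i\gamma\pm i|c|/2$, and there are no larger bound
states. So \emph{for each sign of $c$ exactly one sector is valid}, and it is valid
for all $N$. In that sector $v$ is $\gamma$ times the projector on total spin
$S'=S-\frac12\,\mathrm{sgn}\,c$.

The Hamiltonian is easily written down. The space $W_1$ is this multiplet, and
$A_1=-i\gamma$, $C_1=-i\sqrt{2\gamma}$, $D_1=1$. By (\ref{bal}) the left side of
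(\ref{M}) is $kk'\la s',s\ra$, which equals $2\la\bar\psi',v\bar\psi\ra$ with
$\bar\psi=(u+y)/2$. For two electrons let $\delta_j$ and $\Sigma_j$ be the jump and
the sum of the values at $x_j=0^\pm$. The vector $\delta_1\delta_2\Phi$ is a singlet
in the two electrons. It also lies in an eigenspace of $\mathbf s_2\cdot\mathbf S$
with nonzero eigenvalue, so it vanishes. Hence $\Theta=1$ at level two, and $W_l=0$
for $l\ge2$. The contact condition, used to interchange the two limits, and
(\ref{jump}) give
\[
\delta_1p_1\delta_2\Phi
=\delta_2\delta_1p_1\Phi-ic\,[\Phi(0^+,0^+)-\Phi(0^-,0^-)]
=-i\Big[v_1+\frac c2(1+\sigma_{12})\Big]\Sigma_1\delta_2\Phi .
\]
By (\ref{M}), $M_2$ is twice the last bracket, which equals
$V+c/4-c\,\mathbf s_1\cdot\mathbf S'$.

The impurity thus fluctuates between the spins $S$ and $S'$ by capturing one
electron, according to
\[
\psi_0(0^+)-\psi_0(0^-)=-i\sqrt{2\gamma}\,\psi_1 .
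\]
While it is empty, it acts on the mean value $\bar\psi$ by the potential
$2(V-c\,\mathbf s\cdot\mathbf S)\delta(x)$, as proposed in \cite{Li}. While it is
occupied, the other electrons have a continuous wave function and feel
$2(V+c/4-c\,\mathbf s\cdot\mathbf S')\delta(x)$. It is this mixed-valence model,
rather than the bare Kondo potential, that the ansatz of \cite{LiBares} solves. By
Theorem 1 the solution is complete, so the backward waves considered in \cite{Li}
add no further state.

\end{document}
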